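# VAN DOUWEN'S MAXIMUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to large cardinals, the eight characteristics in van Douwen's diagram can be pairwise different: we force $\aleph_1<\mathfrak p<\mathfrak h<\mathfrak s<\mathfrak b<\mathfrak a<\mathfrak d<\mathfrak r<\mathfrak i$. The halfway characteristics $\mathfrak r_{1/2}$ and $\mathfrak s_{1/2}$ take two further values in the same model. The main tool is a limit theorem for existentially closed iterations, which extends Shelah's chains of ultrapowers to iterations with partial generics.

## 1. Introduction

A basic problem about cardinal characteristics of the continuum is how many of them can be different at once. For background, see [Bla10], [Hal17, chapter 9] and [vD84]. We are concerned with the following eight cardinals, which (given $\mathfrak p=\mathfrak t$ [MS16]) make up van Douwen's diagram, cf. [Bre06]:

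- $\mathfrak p$, the least size of a centred family of infinite sets without a pseudo-intersection,
- $\mathfrak h$, the least number of open dense subsets of $([\omega]^\omega,\subseteq^*)$ with empty intersection,
- $\mathfrak s$ and $\mathfrak r$, the splitting and reaping numbers,
- $\mathfrak b$ and $\mathfrak d$, the unbounding and dominating numbers,
- $\mathfrak a$, the least size of an infinite maximal almost disjoint (mad) family, and
- $\mathfrak i$, the least size of a maximal independent family.

ZFC proves $\mathfrak p\le\mathfrak h\le\mathfrak b,\mathfrak s\le\mathfrak d\le\mathfrak i$, as well as $\mathfrak b\le\mathfrak a$ and $\mathfrak b\le\mathfrak r\le\mathfrak i$.

We also treat two characteristics of Brendle, Halbeisen, Klausner, Lischka and Shelah [BHKLS23]. A set $Y$ *bisects* an infinite set $X$ if $|Y\cap X\cap n|/|X\cap n|\to 1/2$. Then

- $\mathfrak s_{1/2}$ is the least size of a family containing a set that bisects any given infinite set, and
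- $\mathfrak r_{1/2}$ is the least size of a family of infinite sets which are not all bisected by one set.

We will use that $\mathrm{cov}(\mathcal N)\le\mathfrak r_{1/2}$ and $\mathfrak s_{1/2}\le\mathrm{non}(\mathcal N)$, where $\mathcal N$ is the null ideal [BHKLS23, Theorems 2.4 and 3.8].

Goldstern, Kellner and Shelah [GKS19] separated the independent entries of Cichoń's diagram, using strongly compact cardinals. Together with Mejía, they went on to add $\mathfrak p$, $\mathfrak h$, $\mathfrak s$ and $\mathfrak r$, without large cardinals [GKMS21a, GKMS21b]. The latter paper states the project of separating all the classical characteristics. The two entries of van Douwen's diagram that these results do not cover are $\mathfrak a$ and $\mathfrak i$, which are defined by maximality rather than by a Borel relation. Shelah's ultrapowers and templates [She04] give lower bounds for such cardinals, and Fischer and Mejía [FM17] used templates to force $\aleph_1<\mathfrak s<\mathfrak b<\mathfrak a$. We separate all eight entries.

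**Theorem 1.1.** *Let $\nu$ be measurable and let $\kappa$ be a measurable limit of strongly compact cardinals. Suppose that*
$$\lambda_{\mathfrak p}<\lambda_{\mathfrak h}<\lambda_{\mathfrak s}<\lambda_{\rm cov}<\nu<\lambda_{\mathfrak b}<\lambda_{\mathfrak a}<\lambda_{\mathfrak d}<\lambda_{\rm non}<\kappa<\lambda_{\mathfrak r}<\lambda_{\mathfrak i}$$
*are regular and uncountable, $\lambda_{\mathfrak p}^{<\lambda_{\mathfrak p}}=\lambda_{\mathfrak p}$ and $\lambda_{\mathfrak i}^{\kappa}=\lambda_{\mathfrak i}$. Then there is a cofinality-preserving extension in which $\mathfrak x=\lambda_{\mathfrak x}$ for each $\mathfrak x\in\{\mathfrak p,\mathfrak h,\mathfrak s,\mathfrak b,\mathfrak a,\mathfrak d,\mathfrak r,\mathfrak i\}$ and*
$$\mathfrak r_{1/2}=\mathrm{cov}(\mathcal N)=\lambda_{\rm cov},\qquad \mathfrak s_{1/2}=\mathrm{non}(\mathcal N)=\lambda_{\rm non},\qquad 2^{\aleph_0}=\lambda_{\mathfrak i}.$$
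*In particular, relative to a measurable limit of strongly compact cardinals, it is consistent that*
$$\aleph_1<\mathfrak p<\mathfrak h<\mathfrak s<\mathfrak r_{1/2}<\mathfrak b<\mathfrak a<\mathfrak d<\mathfrak s_{1/2}<\mathfrak r<\mathfrak i.$$

The largest of these characteristics equals the continuum, and we do not know how to add $\mathfrak i<2^{\aleph_0}$. We also make no claim about the ultrafilter number.

The main difficulty is $\mathfrak r<\mathfrak i$. Shelah observed that an ultrapower of a ccc forcing contains averages of names, and that these destroy maximal families. One therefore wants a long chain of ultrapowers. At limits of countable cofinality new reals appear, and to keep $\mathfrak d$ and $\mathfrak r$ small the *old* generics must dominate and decide them. For linear iterations of Hechler forcing, or of Laver forcing with an ultrafilter, this works because maximal antichains survive reinterpretation of the iterands ([She04], see also [Bre21]). To obtain $\mathfrak s<\mathfrak b<\mathfrak d<\mathfrak r$, however, we use products of partial generics, and their maximal antichains need not survive.

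We solve this by enlarging the iteration until every antichain that can lose its maximality has lost it. Strong compactness shows that the resulting iterations are closed under ultrapowers. The argument is an infinitary version of the classical description of existentially closed models, for which see [Hod85]. Existentially closed iteration parameters appear, for a different purpose, in [She21].

The other ingredients have the following origins. Preserving splitting families by automorphisms of a symmetric iteration is from [GKMS21b]. Direct limits of ultrapowers were used to separate $\mathfrak a$ from $\mathfrak b$ in [BF11]. Our treatment of $\mathfrak p$ and $\mathfrak h$ follows [GKMS21a] and uses an argument of Blass [Bla89]. We prove all of these in the form needed.

In section 2 we define the iterations and prove a preservation theorem. Section 3 contains the limit theorem. We build the model in section 4, compute the characteristics in section 5 and list open questions in section 6.

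Throughout, $\lambda:=\lambda_{\mathfrak a}$, $\mu:=\lambda_{\mathfrak i}$, and $D$ and $U$ are normal measures on $\nu$ and $\kappa$, respectively. A *name* over a complete Boolean algebra $B$ is an element of $B^\omega$, read as a name for a subset of $\omega$ or for an object coded by one. Boolean values of arithmetical statements are computed by countable operations. In a ccc algebra every join is a countable subjoin, so $\sigma$-complete algebras, subalgebras and embeddings are complete.

## 2. Symmetric Systems

Let $\Lambda$ be the countable abelian group of eventually constant sequences in $\mathbb Z^\omega$.

**Definition 2.1.** A *frame* consists of three disjoint non-empty partial orders $I^0,I^1,I^2$, with union $I$. Let $\Gamma:=\bigoplus_{i\in I}\Lambda$, and write $\Gamma_i$ for the $i$-th summand.

For $\ell\le2$, a *bound of rank $\ell$* is a tuple $\tau=(\tau_\ell,\dots,\tau_2)$ with $\tau_m\in I^m$. Let
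$$I_\tau:=\bigcup_{\ell\le m\le2}\{i\in I^m\mid i\le\tau_m\},\qquad \Gamma_\tau:=\bigoplus_{i\in I_\tau}\Gamma_i .$$
Suppose $\Gamma$ acts on a complete Boolean algebra $B$. An element or a name is *$\tau$-bounded* if it is fixed by $\Gamma_i$ for every $i\in(I^\ell\cup\dots\cup I^2)\setminus I_\tau$.

The $\tau$-bounded elements form a complete subalgebra $B[\tau]$. It grows with $\tau$, and it is $\Gamma$-invariant because $\Gamma$ is abelian.

**Definition 2.2.** *Filter data* over $B$ consist of

- a set $R$, with a bound $\tau(\rho)$ of rank $0$ for each $\rho\in R$, and
- a set $W$ of *generators*, with an element $\rho(w)\in R$ and a $\tau(\rho(w))$-bounded name $Z(w)$ for each $w\in W$.

Let $F_\rho$ be the set of finite intersections of names $Z(w)$ with $\rho(w)=\rho$, including the empty intersection $\omega$. We require every member of $F_\rho$ to be forced infinite. Different generators may carry the same name.

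Fix a partition of $\omega$ into infinite sets $E_n$, $n<\omega$.

**Definition 2.3.** Suppose we are given $B$, filter data over $B$, and a set $\mathcal A$ of names fixed by $\Gamma$. There are four kinds of *coordinates* $e$.

(a) $e=(\rho,\delta)$ with $\rho\in R$ and $\delta\in\Gamma_{\tau(\rho)}$. Let $F_e:=\delta F_\rho$.

(b) $e=(\tau,\delta)$ with $\tau$ of rank $1$ and $\delta\in\Gamma_\tau$.

(c) $e=(\tau,\delta)$ with $\tau$ of rank $2$ and $\delta\in\Gamma_\tau$. Let $F_e$ consist of all $\tau$-bounded names for sets that almost contain every $E_n$.

(d) $e=*$. Let $F_e$ consist of the finite intersections of complements of members of $\mathcal A$.

Coordinates of kind (b) are *random* coordinates, and the others are *Mathias* coordinates. An *entry* at a Mathias coordinate is a pair $(s,Z)\in2^{<\omega}\times F_e$. An entry at a random coordinate $(\tau,\delta)$ is a $\tau$-bounded name $K$ for a closed subset of $2^\omega$ of positive measure, coded by a tree.

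A *condition* is a pair $(b,q)$, where $b\in B\setminus\{0\}$ and $q$ assigns entries to finitely many coordinates. We let $(b',q')\le(b,q)$ if $b'\le b$, $\operatorname{dom}q'\supseteq\operatorname{dom}q$, and at each $e\in\operatorname{dom}q$:

- in the Mathias case, $s'\supseteq s$, and $b'$ forces that $Z'\subseteq Z$ and that every $n\ge|s|$ with $s'(n)=1$ is in $Z$;
- in the random case, $b'\Vdash K'\subseteq K$.

Let $B^+$ be the completion of this forcing, and let $x_e$ be the name for the generic real at $e$.

The map $b\mapsto(b,\varnothing)$ is a complete embedding. Two conditions $(b,q)$ and $(b',q')$ are compatible if and only if
$$b\wedge b'\wedge\bigwedge\{u_e\mid e\in\operatorname{dom}q\cap\operatorname{dom}q'\}\ne0, \tag{$*_1$}$$
where $u_e$ is defined as follows. At a Mathias coordinate, $u_e=0$ if the stems are incomparable. Otherwise $u_e$ is the Boolean value of the statement that the additional ones of the longer stem lie in the set attached to the shorter stem. At a random coordinate, $u_e=[\![K\cap K'\text{ has positive measure}]\!]$. This value is $\tau$-bounded, so the name equal to $K\cap K'$ on $u_e$ and to $2^\omega$ elsewhere is an entry.

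An element $\gamma\in\Gamma$ acts on coordinates by adding its projection to $\Gamma_\tau$ (or $\Gamma_{\tau(\rho)}$) to $\delta$, and it fixes $*$. It carries the entries at $e$ onto the entries at $\gamma e$. Thus the action extends to $B^+$, and $\gamma x_e=x_{\gamma e}$.

**Lemma 2.4.** *The following are forced by $B^+$.*

1. *At a Mathias coordinate, $x_e\subseteq^*Z$ for all $Z\in F_e$. If $X\in V^B$ is infinite, then so is $X\setminus x_e$. If $X\in V^B$ meets every member of $F_e$ infinitely, then $X\cap x_e$ is infinite.*
2. *At a random coordinate $(\tau,\delta)$, the real $x_e$ avoids every Borel null set coded in $V^{B[\tau]}$.*
3. *At a coordinate $(\tau,\delta)$ of kind (c), the function $n\mapsto\min(x_e\cap E_n)$ dominates $\omega^\omega\cap V^{B[\tau]}$.*

*Proof.* Parts (1) and (2) are the usual density arguments. For (3), apply (1) to $X=E_n$ and to $Z=\bigcup_n(E_n\setminus f(n))$. □

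**Definition 2.5.** A *system of length* $\xi\le\lambda$ consists of the stages below $\xi$ of the following construction.

- Stage $0$ provides a frame and the Cohen algebra $B_0$ adding reals $c_i\in\mathbb Z^\omega$, $i\in I$. The group acts by translation, so that $\gamma c_i=c_i+\gamma$ for $\gamma\in\Gamma_i$.
- Stage $2t+1$ provides filter data $R_t,W_t$ over $B_t$.
- Stage $2t+2$ provides $B_t^+$, formed with $\mathcal A=\{a_s\mid s<t\}$, and the ultrapower $B_{t+1}:=(B_t^+)^\nu/D$ with the coordinatewise action. The name $a_t$ is the generic $x_*$ of $B_t^+$.
- For limit $t$, stage $2t=t$ provides the completion $B_t$ of $\bigcup_{s<t}B_s$.

The only choices are the frame and the filter data. Countable joins in $B_{t+1}$ are computed coordinatewise. The next lemma, proved along with the construction, shows that all the algebras are ccc. Hence they are complete and form a chain of complete subalgebras.

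**Lemma 2.6.** *Each algebra $B$ of a system has a* skeleton. *This is a set $\Sigma$ on which $\Gamma$ acts, together with a partition into countable* classes *permuted by $\Gamma$, an invariant subset of* random *elements, and for each $\sigma\in\Sigma$ a number $n_\sigma$ and a set $C_\sigma\subseteq B$ with $\gamma C_\sigma=C_{\gamma\sigma}$, such that:*

(K1) *If $p_l\in C_{\sigma_l}$ for $l<k$, any two $\sigma_l$ in the same class are equal, and no random element occurs more than twice, then $\bigwedge_{l<k}p_l\ne0$.*

(K2) *The meets in which the $\sigma_l$ lie in different classes are dense. We call them* basic.

(K3) *For each $\sigma\in\Sigma$ and $i\in I$, one of the following holds.*

- *$\sigma$ is* $i$-free: *the elements $\gamma\sigma$, $\gamma\in\Gamma_i$, lie in different classes.*
- *$\sigma$ is* $i$-fixed: *every $\gamma\in\Gamma_i$ with $\gamma(n_\sigma)=0$ fixes $\sigma$. Moreover, such $\gamma$ fix $C_\sigma$ pointwise if $i\in I^2$, or if $i\in I^1$ and $\sigma$ is random.*

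*Consequently, $B$ is ccc.*

*Proof.* The chain condition follows from (K1) and (K2). Given uncountably many basic meets, thin them out so that their sets of classes form a $\Delta$-system and they use the same $\sigma$ in each class of the root. Any two of the remaining meets are compatible.

For $B_0$, use the triples $\sigma=(i,n,k)$, with class $(i,n)$, $n_\sigma=n$ and $C_\sigma=\{[\![c_i(n)=k]\!]\}$. None of them is random.

To pass from $B_t$ to $B_t^+$, add the pairs $\sigma=(e,s)$ for $s\in2^{<\omega}$, with class $e$ and $n_\sigma=0$. At a Mathias coordinate, $C_\sigma$ consists of the conditions $(1,\{e\mapsto(s,Z)\})$. At a random coordinate, $\sigma$ is random, and $C_\sigma$ consists of the conditions $(1,\{e\mapsto K\})$ such that $K$ is forced to be a subset of $[s]$ of relative measure greater than $1/2$.

Then (K1) is clear. For (K2), use the Lebesgue density theorem and mix names inside $B_t[\tau]$. For (K3), the pair $(e,s)$ is $i$-free if $i\in I_\tau$, where $\tau$ is the bound attached to $e$. Otherwise $\Gamma_i$ fixes $e$, and the required entries are fixed because they are bounded. The coordinate $*$ and its entries are fixed by all of $\Gamma$.

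For $B_{t+1}$, take the ultrapower of the skeleton. Since $D$ is $\sigma$-complete, classes remain countable and (K1)–(K3) follow from Łoś's theorem. The new skeleton extends the old one, except that the sets $C_\sigma$ may grow. At limit stages take unions. □

Partition $\omega$ into consecutive intervals $J_n$ with $|J_n|=2L_n$, where $L_n=3\min J_n+1$. Let $\langle H_{n,k}\mid k\in\mathbb Z\rangle$ list the $L_n$-element subsets of $J_n$ periodically. Define the names
$$S_i:=\{n\mid c_i(n)\text{ is even}\},\qquad X_i:=\bigcup_nH_{n,c_i(n)}.$$

**Theorem 2.7.** *Let $Y$ be a $B_t$-name fixed by $\Gamma_i$. The following are forced.*

1. *If $i\in I^0$ and $Y$ is an infinite set, then $S_i$ splits $Y$.*
2. *If $i\in I^1$, then $Y$ does not bisect $X_i$.*
3. *If $i\in I^2$ and $Y\in\omega^\omega$, then $|c_i|\not\le^*Y$.*

*Proof.* In each case suppose that a basic meet $p=\bigwedge_lp_l$, with $p_l\in C_{\sigma_l}$, forces the contrary. If $\sigma_l$ is $i$-free, then any given class contains $\gamma\sigma_l$ for at most one $\gamma\in\Gamma_i$.

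(1) We may assume that $p$ forces $Y$ to be infinite and $c_i$ to have a specified parity on $Y\setminus m$. Let $\gamma\in\Gamma_i$ be the characteristic function of $[k,\infty)$. For large $k$, it fixes every $i$-fixed $\sigma_l$ and moves every $i$-free $\sigma_l$ out of all classes used by $p$. Thus $p\wedge\gamma p\ne0$ by (K1). This condition forces $Y\subseteq\max\{m,k\}$, a contradiction.

(2) If $H_{n,c_i(n)}$ is contained in $Y$ or disjoint from $Y$, then the relative density of $Y$ in $X_i$ at the end of $J_n$ lies outside $[1/4,3/4]$. So we may assume that $p$ forces $H_{n,c_i(n)}$ to meet both $Y$ and its complement for all $n\ge m$.

Fix $n\ge m$ different from all $n_{\sigma_l}$. Let $\gamma_k\in\Gamma_i$ have value $k$ at $n$ and $0$ elsewhere. Choose successively numbers $k_1,\dots,k_N$ representing all residues modulo the period of $k\mapsto H_{n,k}$. We can do this so that the elements $\gamma_{k_j}\sigma_l$, for $i$-free $\sigma_l$, lie in pairwise different classes not used by $p$.

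An $i$-fixed random $\sigma_l$ contributes the same factor $p_l$ to every $\gamma_{k_j}p$. Hence $\bigwedge_j\gamma_{k_j}p\ne0$ by (K1). This condition forces every $L_n$-element subset of $J_n$ to meet both $Y$ and its complement, which is impossible since $|J_n|=2L_n$.

(3) We may assume that $p\Vdash|c_i(n)|\le Y(n)$ for all $n\ge m$. Choose $n$ and $\gamma_k$ as in (2), and let $r\le p$ be a basic meet deciding $Y(n)$ and $c_i(n)$. Write $p=p'\wedge p''$, where $p'$ collects the $i$-fixed factors and $p''$ the $i$-free ones. Since $i\in I^2$, we have $\gamma_kp'=p'$, and so
$$r\wedge\gamma_kp=r\wedge\gamma_kp''.$$
By (K1) this is non-zero for all but finitely many $k$. It forces $|c_i(n)+k|\le Y(n)$, which is false for large $k$. □

## 3. Stable Systems

We regard a system as a many-sorted relational structure. The sorts are $I^m$, $B_t$, $B_t^+$, $R_t$ and $W_t$, for the stages present. The relations are the orders of the frame and the graphs of the following maps:

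- the Boolean operations, including countable joins, and the embeddings between the algebras;
- the quotient maps $(B_t^+)^\nu\to B_{t+1}$;
- the maps $i\mapsto[\![c_i(n)=k]\!]$, and for each element of $\Lambda$ the corresponding action $(i,b)\mapsto\gamma b$;
- the maps in the filter data;
- the maps sending the description of a condition to its value in $B_t^+$.

Here a condition is described by countably many elements of $I$, $R_t$, $W_t$ and $B_t$. There is one map for each choice of the remaining finite information, such as stems and elements of $\Lambda$. Finally, at stage $2t+1$ we include the relations "$b\in B_t$ is $\tau$-bounded".

This signature has size at most $\lambda$, and its arities are at most $\nu$. We write $\mathbf S\le\mathbf S'$ for "substructure", and $\mathbf S{\restriction}\eta$ for the restriction to the stages below $\eta$. An embedding of systems is complete on every algebra, and it is determined by its values on $I$ and the sets $R_t,W_t$. We treat embeddings as inclusions.

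**Lemma 3.1.** *The systems of a given length are closed under unions of chains of cofinality greater than $\lambda$, and under $\lambda^+$-complete ultraproducts.*

*Proof.* In such a union, any $\nu$ elements lie in one member of the chain. This applies to every name, every condition, every countable antichain and every sequence representing an element of an ultrapower. Boundedness is the same in the union as in the members, since it is in the signature. Thus Definition 2.5, applied to the union of the data, produces the union of the algebras.

An ultraproduct is isomorphic to a system in the sense of the corresponding transitive ultrapower $M$ of $V$. The critical point exceeds $\lambda$, so the length and $D$ are unchanged, and $M$ is closed under $\lambda$-sequences. In particular, the algebras remain ccc and $\sigma$-complete in $V$, and every clause of Definition 2.5 is absolute between $M$ and $V$. □

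**Definition 3.2.** A *task* in $\mathbf S$ is a pair $(\bar a,\varphi)$. Here $\bar a$ is a sequence of at most $\lambda$ elements of $\mathbf S$, and $\varphi(\bar x,\bar y)$ is a conjunction of atomic and negated atomic formulas in at most $\lambda$ variables. A system containing $\bar a$ *solves* the task if it satisfies $\exists\bar y\,\varphi(\bar a,\bar y)$. By recursion on the length, we define:

- a system of length $\eta+1$ is *prestable* if its restriction to $\eta$ is stable;
- a system $\mathbf S$ of length $\xi$ is *stable* if, for every $\eta<\xi$, the system $\mathbf S{\restriction}(\eta+1)$ solves each of its tasks that is solved in a prestable extension of it.

A union of a chain of stable systems of cofinality greater than $\lambda$ is stable, because each task lies in a member of the chain.

Fix an increasing sequence $\langle\kappa_\xi\mid\xi\le\lambda\rangle$ of strongly compact cardinals between $\lambda$ and $\kappa$.

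**Theorem 3.3.** *The stable systems of length $\xi$ are closed under $\kappa_\xi$-complete ultraproducts.*

*Proof.* We argue by induction on $\xi$. Fix $\eta<\xi$ and let $\mathcal K$ be the class of prestable systems of length $\eta+1$. By the induction hypothesis and Lemma 3.1, $\mathcal K$ is closed under $\kappa_\eta$-complete ultraproducts. It suffices to show that its stable members are closed under $\kappa_\eta^+$-complete ultraproducts.

Let $(\bar a,\varphi)$ be a task in $\mathbf S\in\mathcal K$. A sequence $\bar b$ of fewer than $\kappa_\eta$ elements of $\mathbf S$ is a *certificate* for it if the following holds: whenever $\bar a'\bar b'$ is a sequence in a member of $\mathcal K$ with the same atomic type as $\bar a\bar b$, that member does not solve $(\bar a',\varphi)$.

**Claim.** *A system $\mathbf S\in\mathcal K$ is stable if and only if every task that it does not solve has a certificate.*

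The condition is clearly sufficient. Conversely, suppose $(\bar a,\varphi)$ has no certificate. Then each $X\in[\mathbf S]^{<\kappa_\eta}$ containing $\bar a$ has an embedding $f_X$ into some $\mathbf S_X\in\mathcal K$ which solves $(f_X\bar a,\varphi)$. Take the ultraproduct of the $\mathbf S_X$ by a fine $\kappa_\eta$-complete ultrafilter. It belongs to $\mathcal K$, it extends $\mathbf S$ via $x\mapsto[f_X(x)]$, and it solves the task. If $\mathbf S$ is stable, it therefore solves the task itself. This proves the claim.

Now consider a task in a $\kappa_\eta^+$-complete ultraproduct of stable members of $\mathcal K$. If almost all factors solve the corresponding task, then so does the ultraproduct. Otherwise almost all factors contain a certificate. There are only $\kappa_\eta$ atomic types of sequences shorter than $\kappa_\eta$, so the type of $\bar a\bar b$ is the same in almost all factors. The ultraproduct of the certificates is then a certificate. □

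The claim also shows that stability at each stage is defined from a set, namely the set of pairs of formulas and atomic types that give certificates. The recursion in Definition 3.2 can thus be carried out in ZFC.

**Lemma 3.4** (lifting lemma)**.** *Let $\mathcal C$ be a chain of prestable systems of length $\eta+1$. Let $\mathbf S'$ be a stable system of length $\eta$ with $\mathbf S{\restriction}\eta\le\mathbf S'$ for all $\mathbf S\in\mathcal C$. Then $\mathbf S'$ can be continued by one stage to a system extending every member of $\mathcal C$.*

*Proof.* Fix $\mathbf S\in\mathcal C$. Primes refer to $\mathbf S'$. If $\mathcal C$ is empty, any continuation will do.

**$\eta=0$:** Take the union of the frames.

**$\eta=2t+1$:** Let $b\in B_t$ be $\tau$-bounded in $\mathbf S$. For each element of $\Lambda$, the existence of an index $i\in I^m$ with $i\not\le\tau_m$ at which this element moves $b$ is a task in $\mathbf S{\restriction}\eta$. By stability, $b$ remains $\tau$-bounded in $\mathbf S'$. Unbounded elements remain unbounded, and names forced infinite remain so. Hence the union of the filter data of the members of $\mathcal C$ is as required.

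**$\eta=2t+2$:** Every condition over $B_t$ is a condition over $B_t'$. The order is preserved, and so is incompatibility by $(*_1)$. Let $A$ be a maximal antichain of old conditions. It is countable by Lemma 2.6.

Suppose a new condition $p'$ is incompatible with all members of $A$. Collect the descriptions of $p'$ and of the members of $A$. Add the Boolean values needed to check that the entries of $p'$ are entries and to evaluate $(*_1)$ against each member of $A$. This gives a countable set. Its atomic type, which includes the boundedness relations, implies that $p'$ is a condition incompatible with all of $A$. By stability, this type is realised in $\mathbf S{\restriction}\eta$ over the description of $A$, contradicting maximality.

So $B_t^+$ embeds completely into $(B_t')^+$. The induced embedding of the ultrapowers preserves countable joins, and is therefore complete as well.

**$\eta=t$ a limit:** Let $A\subseteq\bigcup_{s<t}B_s$ be a maximal antichain and let $0\ne b'\in B_s'$. For $a\in A$, let $\pi(a)$ be the least element of $B_s$ above $a$. The elements $\pi(a)$ have join $1$ in $B_s$, and hence in $B_s'$. Choose $a$ with $b'\wedge\pi(a)\ne0$.

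If $b'\wedge a=0$, then $B_s'$ has a non-zero element below $\pi(a)$ and disjoint from $a$. By stability at a stage containing $a$ and $B_s$, so does $B_s$. This contradicts the definition of $\pi(a)$. Thus $A$ remains maximal.

In the last two cases the embeddings are canonical. They therefore preserve the new relations and commute with the inclusions in $\mathcal C$. □

Call a sequence of systems, possibly of different lengths, *increasing* if each term extends every earlier one on the stages they have in common.

**Theorem 3.5** (limit theorem)**.** *Let $\xi\le\lambda$. Every increasing sequence of stable systems of length at most $\xi$ can be continued by a stable system of length $\xi$. Every prestable system of length $\xi$ has a stable extension.*

*Proof.* We argue by induction on $\xi$, the case $\xi=0$ being trivial.

Let $\xi=\eta+1$, and let $\mathcal K$ be the class of prestable systems of length $\xi$. Apply the induction hypothesis to the restrictions to $\eta$, and then apply Lemma 3.4. This shows that the given sequence has an upper bound in $\mathcal K$, and also that every well-ordered chain in $\mathcal K$ has an upper bound in $\mathcal K$.

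It remains to find a stable extension of a given $\mathbf S\in\mathcal K$. List the tasks of $\mathbf S$ and run through the list, taking upper bounds at limits. Whenever the current task is solved in some member of $\mathcal K$ extending the current system, pass to such an extension. Call the result $\mathbf S^\sharp$. Iterate the operation $\sharp$ for $\lambda^+$ steps, again taking upper bounds at limits. The union of this chain belongs to $\mathcal K$. If one of its tasks is solved in a prestable extension, then that extension was available when the task was considered. So the union is stable.

Let $\xi$ be a limit. Using the induction hypothesis, append $\xi\cdot\lambda^+$ stable systems to the sequence, with lengths running $\lambda^+$ times through all $\eta<\xi$. For each $\eta<\xi$, the restrictions to $\eta$ of the terms of length at least $\eta$ form a chain of cofinality $\lambda^+$. Its union $\mathbf T_\eta$ is stable. Since $\mathbf T_{\eta'}{\restriction}\eta=\mathbf T_\eta$ for $\eta<\eta'<\xi$, these unions form the required system. □

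Stability also provides all the filters we need.

**Lemma 3.6.** *Let $\mathbf S$ be stable of length $\lambda$, let $t<\lambda$, and let $\tau$ have rank $0$.*

1. *Suppose at most $\lambda$ names over $B_t[\tau]$ are given, all of whose finite intersections are forced infinite. Then they belong to $F_\rho$ for some $\rho\in R_t$ with $\tau(\rho)=\tau$.*
2. *If $\rho\in R_t$ and $\tau(\rho)=\tau$, then no set in $V^{B_t[\tau]}$ splits $x_{(\rho,0)}$.*

*Proof.* For (1), add a new element $\rho$ with generators for the given names. This gives a prestable extension of $\mathbf S{\restriction}(2t+2)$, so stability applies.

For (2), let $X$ be a name over $B_t[\tau]$. In $V^{B_t[\tau]}$, either $X$ or its complement meets every member of $F_\rho$ infinitely. Choose a $\tau$-bounded name $Z$ for one that does. Adding a generator for $\rho$ with name $Z$ gives a prestable extension. Hence $Z\in F_\rho$, and $x_{(\rho,0)}\subseteq^*Z$. □

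## 4. The Model

Put
$$(\lambda_0^-,\lambda_0^+):=(\lambda_{\mathfrak s},\lambda_{\mathfrak r}),\quad(\lambda_1^-,\lambda_1^+):=(\lambda_{\rm cov},\lambda_{\rm non}),\quad(\lambda_2^-,\lambda_2^+):=(\lambda_{\mathfrak b},\lambda_{\mathfrak d}),$$
where the superscripts are just labels. Then
$$\lambda_0^-<\lambda_1^-<\lambda_2^-<\lambda<\lambda_2^+<\lambda_1^+<\lambda_0^+. \tag{$*_2$}$$
Let $P_m$ be a copy of $\lambda_m^-\times\lambda_m^+$ with the product order. Our initial frame is $(P_0,P_1,P_2)$, with $\mu^+$ pairwise incomparable *extra indices* added below all of $P_0$. A bound is *standard* if $\tau_m\in P_m$ for all its components.

By Theorem 3.5 there is a stable system $\mathbf S_0$ of length $\lambda$ whose frame extends this one. Define a chain $\langle\mathbf S_\alpha\mid\alpha<\mu\rangle$ of stable systems of length $\lambda$. At successors let
$$\mathbf S_{\alpha+1}:=\mathbf S_\alpha^{\,\kappa}/U,$$
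which is stable by Theorem 3.3. At limits use Theorem 3.5. The union $\mathbf S$ of the chain is stable. From now on, $B_t$ and all other notation refer to $\mathbf S$.

The frame of $\mathbf S$ has indices above all standard ones, so we pass to the part with standard bounds:
$$A:=\bigcup\{B_t[\tau]\mid t<\lambda,\ \tau\text{ standard of rank }0\}.$$
Any fewer than $\lambda_{\mathfrak s}$ elements of $A$ lie in a single $B_t[\tau]$. Thus $A$ is a complete ccc Boolean algebra.

For $t<\lambda$ and standard $\tau$, define a name $y_{t,\tau}$ as follows.

- If $\tau$ has rank $0$, use Lemma 3.6 to choose $\rho\in R_t$ with $\tau(\rho)=\tau$, and let $y_{t,\tau}:=x_{(\rho,0)}$.
- If $\tau$ has rank $1$, let $y_{t,\tau}$ be the random real $x_{(\tau,0)}$ of $B_t^+$.
- If $\tau$ has rank $2$, let $y_{t,\tau}$ be the dominating function obtained from $x_{(\tau,0)}$ in Lemma 2.4(3).

The name $y_{t,\tau}$ is fixed by $\Gamma_i$ for all $i\notin I_\tau$, so it is an $A$-name. The $a_t$ are $A$-names as well, as are the $c_i$ for $i$ in the initial frame.

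Next, take a sufficiently large regular $\chi$. Since $\mu^\kappa=\mu$, there is a chain $\langle N_\eta\mid\eta<\lambda_{\mathfrak h}\rangle$ of elementary submodels of $H(\chi)$ such that

- each $N_\eta$ has size $\mu$, is closed under $\kappa$-sequences and belongs to $N_{\eta+1}$, and
- $\mu\subseteq N_0$, and $N_0$ contains $D$, $U$, the initial frame, the chain of systems and the map $(t,\tau)\mapsto y_{t,\tau}$.

Then $A_\eta:=A\cap N_\eta$ and $A^*:=\bigcup_\eta A_\eta$ are complete subalgebras of $A$ of size at most $\mu$. All $y_{t,\tau}$, all $a_t$, and all $c_i$ with $i\in P_0\cup P_1\cup P_2$ are $A_0$-names.

Let $\mathbb C:=(2^{<\lambda_{\mathfrak p}})^V$, and let $G\times H$ be generic for $A^*\times\mathbb C$. Our model is $V[G][H]$. By Easton's lemma, $\mathbb C$ adds no sequences of length less than $\lambda_{\mathfrak p}$ to $V[G]$. As $|\mathbb C|=\lambda_{\mathfrak p}$, all cofinalities are preserved. Every real has an $A^*$-name, so $2^{\aleph_0}\le\mu$.

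The two families of ultrapowers are used through the following lemma.

**Lemma 4.1** (averaging lemma)**.** *Let $(\varepsilon,\zeta)$ be $(\nu,\lambda)$ or $(\kappa,\mu)$. In $V[G]$, let $\mathcal Y$ be a set of fewer than $\zeta$ reals, and let $\langle x_\xi\mid\xi<\varepsilon\rangle$ be a sequence of reals. Then there is a real $x\in V[G]$ such that, for every arithmetical formula $\psi$ and every finite tuple $\bar y$ from $\mathcal Y$,*
$$\psi(x,\bar y)\quad\Longrightarrow\quad\psi(x_\xi,\bar y)\text{ for infinitely many }\xi .$$

*Proof.* In $V$, choose a sequence of $A^*$-names $\dot x_\xi$ for the $x_\xi$. By the ccc, there is also a set $\mathcal Z\in V$ of fewer than $\zeta$ many $A^*$-names whose values cover $\mathcal Y$.

A function from $\varepsilon$ to a different regular cardinal is bounded on a set of size $\varepsilon$. Now $\varepsilon$ differs from $\lambda_{\mathfrak h}$ and from all cardinals in $(*_2)$. After passing to a subsequence in $V$, we may therefore assume that all $\dot x_\xi$ are names over $B_t[\tau]\cap N_\eta$, for one $t$, one $\eta$ and one standard $\tau$ of rank $0$.

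If $\varepsilon=\nu$, increase $t$ so that $\mathcal Z$ consists of $B_t$-names, and let $\dot x:=[\dot x_\xi]_D$. This is a $B_{t+1}$-name. If $\varepsilon=\kappa$, choose $\alpha<\mu$ such that $\mathbf S_\alpha$ contains all $\dot x_\xi$ and all members of $\mathcal Z$, and let $\dot x:=[\dot x_\xi]_U$. This is a name in $\mathbf S_{\alpha+1}$.

In both cases $\dot x$ is $\tau$-bounded in $\mathbf S$. It belongs to $N_\eta$, because $N_\eta$ is closed under $\kappa$-sequences. So it is an $A^*$-name.

Let $\bar z$ be a finite tuple from $\mathcal Z$ and put $b_\xi:=[\![\psi(\dot x_\xi,\bar z)]\!]$. Countable operations in the ultrapower are computed coordinatewise. Hence, for every finite $F\subseteq\varepsilon$,
$$[\![\psi(\dot x,\bar z)]\!]=[b_\xi]\le\bigvee_{\xi\notin F}b_\xi .$$
The join is a countable subjoin, so this inequality holds in $A^*$. The conclusion follows by genericity. □

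## 5. The Values of the Characteristics

*Proof of Theorem 1.1.* Work in $V[G][H]$ unless stated otherwise. Every real has a name over some $B_t[\tau]$ with $\tau$ standard of rank $0$. This name is then also bounded by $(\tau_\ell,\dots,\tau_2)$ for $\ell=1,2$.

**$\mathfrak s\ge\lambda_{\mathfrak s}$, $\mathrm{cov}(\mathcal N)\ge\lambda_{\rm cov}$, $\mathfrak b\ge\lambda_{\mathfrak b}$, and the dual upper bounds:** By $(*_2)$, any fewer than $\lambda_\ell^-$ reals have names over a single $B_t[\tau]$ with $\tau$ standard of rank $\ell$. By Lemmas 3.6 and 2.4, the real $y_{t,\tau}$ is split by none of them if $\ell=0$, avoids the null sets they code if $\ell=1$, and dominates them if $\ell=2$. This gives the three lower bounds.

Again by $(*_2)$, there are only $\lambda_\ell^+$ pairs $(t,\tau)$ with $\tau$ standard of rank $\ell$. Hence $\mathfrak r\le\lambda_{\mathfrak r}$, $\mathrm{non}(\mathcal N)\le\lambda_{\rm non}$ and $\mathfrak d\le\lambda_{\mathfrak d}$.

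**$\mathfrak s\le\lambda_{\mathfrak s}$, $\mathfrak r_{1/2}\le\lambda_{\rm cov}$, $\mathfrak b\le\lambda_{\mathfrak b}$, and the dual lower bounds:** Any name with a standard bound of rank $0$ is fixed by $\Gamma_i$ for $i=(\alpha,0)\in P_\ell$, once $\alpha<\lambda_\ell^-$ is large enough. Let $i$ range over the indices of this form. By Theorem 2.7, the $S_i$ form a splitting family ($\ell=0$), no set bisects all the $X_i$ ($\ell=1$), and the $|c_i|$ form an unbounded family ($\ell=2$).

Similarly, any fewer than $\lambda_\ell^+$ such names are fixed by $\Gamma_i$ for a single $i=(0,\beta)\in P_\ell$. Theorem 2.7 then gives $\mathfrak r\ge\lambda_{\mathfrak r}$, $\mathfrak s_{1/2}\ge\lambda_{\rm non}$ and $\mathfrak d\ge\lambda_{\mathfrak d}$.

Since $\mathrm{cov}(\mathcal N)\le\mathfrak r_{1/2}$ and $\mathfrak s_{1/2}\le\mathrm{non}(\mathcal N)$, all characteristics considered so far have the stated values.

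**$\mathfrak a\le\lambda_{\mathfrak a}$:** By Lemma 2.4(1) and induction on $t$, no finite union of the sets $a_t$ is cofinite. Hence each $a_t$ is infinite, and it is almost disjoint from the earlier ones. Let $X$ be an infinite set with a $B_t$-name. If $X$ is almost disjoint from all $a_s$ with $s<t$, then $X\cap a_t$ is infinite by the same lemma. Thus $\{a_t\mid t<\lambda\}$ is mad.

**$\mathfrak a\ge\lambda_{\mathfrak a}$:** Since $\mathfrak a\ge\mathfrak b>\nu$, it suffices to consider an almost disjoint family $\mathcal F$ with $\nu\le|\mathcal F|<\lambda$. As $|\mathbb C|<\nu$, this family is contained in a set $\mathcal Y\in V[G]$ of the same size. Moreover, a single condition in $H$ forces $\nu$ many reals into $\mathcal F$. So $V[G]$ contains an injective sequence $\langle x_\xi\mid\xi<\nu\rangle$ of members of $\mathcal F$.

Let $x$ be given by Lemma 4.1. No $x_\xi$ is finite, so $x$ is infinite. Each $y\in\mathcal F$ has infinite intersection with at most one $x_\xi$, so $x\cap y$ is finite. Hence $\mathcal F$ is not maximal.

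**$\mathfrak i=2^{\aleph_0}=\lambda_{\mathfrak i}$:** We know that $\kappa<\mathfrak r\le\mathfrak i\le2^{\aleph_0}\le\mu$. Let $\mathcal F$ be an independent family with $\kappa\le|\mathcal F|<\mu$. As above, cover it by a set $\mathcal Y\in V[G]$ of the same size, and find an injective sequence $\langle x_\xi\mid\xi<\kappa\rangle\in V[G]$ of its members.

Let $x$ be given by Lemma 4.1. Consider a finite intersection of distinct members of $\mathcal F$, some of them complemented. It is split by all but finitely many $x_\xi$, and hence by $x$. Thus $x\notin\mathcal F$ and $\mathcal F\cup\{x\}$ is independent.

**$\mathfrak p\ge\lambda_{\mathfrak h}$ in $V[G]$:** Take names for a centred family of size less than $\lambda_{\mathfrak h}$. Replacing them by $\omega$ outside a condition in $G$, we may assume that their finite intersections are forced infinite. They are names over a single $B_t[\tau]\cap N_\eta$, with $\tau$ standard of rank $0$. By Lemmas 3.6(1) and 2.4(1), some $A$-name $x_{(\rho,0)}$ is forced to be a pseudo-intersection. By elementarity, there is such an $A$-name in $N_\eta$.

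**$\mathfrak h\ge\lambda_{\mathfrak h}$:** In $V[G]$, let $\dot{\mathcal D}_\xi$ be fewer than $\lambda_{\mathfrak h}$ many $\mathbb C$-names for open dense sets. Since $\mathbb C$ adds no reals, for each $q\in\mathbb C$ the set
$$\{X\mid\exists\, q'\le q\colon\ q'\Vdash X\in\dot{\mathcal D}_\xi\}$$
is open dense. There are fewer than $\lambda_{\mathfrak h}\le\mathfrak h^{V[G]}$ such sets, so they have a common member. This member is forced into every $\dot{\mathcal D}_\xi$.

**$\mathfrak h\le\lambda_{\mathfrak h}$:** Let $V_\eta:=V[G\cap A_\eta]$. Every real belongs to some $V_\eta$, but no $V_\eta$ contains all reals. Indeed, there are at most $\mu$ many $A_\eta$-names, and by the ccc each of them equals $c_i$ with positive Boolean value for only countably many $i$. By elementarity, $N_{\eta+1}$ contains an extra index $i$ for which this happens with no $A_\eta$-name. Then $c_i\in V_{\eta+1}\setminus V_\eta$.

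Let $\mathcal D_\eta$ consist of the infinite sets with no infinite subset in $V_\eta$. These families are open and have empty intersection. To see that $\mathcal D_\eta$ is dense, let $X\in V_{\eta'}$ be infinite, where $\eta'\ge\eta$. Identify $X$ with $2^{<\omega}$ in $V_{\eta'}$, and choose $z\in2^\omega\setminus V_{\eta'}$. Any infinite set of initial segments of $z$ determines $z$. So the set of all its initial segments is a subset of $X$ in $\mathcal D_\eta$.

**$\mathfrak p=\lambda_{\mathfrak p}$:** Every family of fewer than $\lambda_{\mathfrak p}$ reals belongs to $V[G]$, so $\mathfrak p\ge\lambda_{\mathfrak p}$. In $V[G]$ we have $\mathfrak p>\lambda_{\mathfrak p}$. There we can choose infinite sets $T_q$, $q\in\mathbb C$, such that $T_{q'}\subseteq^*T_q$ whenever $q'\supseteq q$, and $T_{q^\frown0}\cap T_{q^\frown1}=\varnothing$.

The family $\{T_q\mid q\in H\}$ is centred. A pseudo-intersection $X$ of it would belong to $V[G]$, and then so would $H=\{q\mid X\subseteq^*T_q\}$. This contradicts genericity, so $\mathfrak p\le\lambda_{\mathfrak p}$. □

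The averaging lemma also restricts the sizes of the maximal $1/2$-independent families of [BHKLS23]. Recall that a family is *$1/2$-independent* if the intersection of any $n$ distinct members has asymptotic density $2^{-n}$.

**Corollary 5.1.** *In $V[G][H]$, no maximal $1/2$-independent family has size in $[\nu,\mathfrak a)\cup[\kappa,2^{\aleph_0})$.*

*Proof.* Being $1/2$-independent is an arithmetical property of a finite tuple. Apply Lemma 4.1 as in the computation of $\mathfrak i$. □

## 6. Open Questions

**Question A.** *The following concern Theorem 1.1.*

(Q1) *Can the eight characteristics be pairwise different and all smaller than $2^{\aleph_0}$?*

(Q2) *Can the ultrafilter number $\mathfrak u$ and the groupwise density number $\mathfrak g$ be separated from all eight at the same time?*

(Q3) *Is the theorem's chain of inequalities consistent relative to ZFC alone?*

**Question B.** *The following concerns the halfway characteristics.*

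(Q4) *Let $\mathfrak i_{1/2}$ be the least size of a maximal $1/2$-independent family. What is its value in our model? Can it differ from all ten characteristics in Theorem 1.1?*
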